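\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prob}[thm]{Problem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\inj}{inj}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title{Edge-spectral supersaturation for arbitrary tripartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Edge-spectral supersaturation asks how many copies of a graph $F$ are forced in an $m$-edge graph $G$ by a lower bound on its spectral radius $\rho(G)$. When $\chi(F)=3$, the threshold for the first copy is $\sqrt m$ plus a lower-order term that depends on $F$. The number of copies beyond it has been known only for special families, such as odd cycles and the graphs $K_{s,t}^+$ with $s\le t+1$.

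We determine the order of magnitude for every graph $F$. For all but finitely many $c>0$, the least number of copies of $F$ under the condition $\rho(G)\ge\sqrt m+c$ is either $0$ or $\Theta(m^{\theta})$, where $\theta$ is a rational number given by a min--max formula. We also prove that, for every color-critical graph of chromatic number three, exceeding the exact threshold by any amount forces polynomially many copies. The exponent $(|F|-1)/2$ found in the earlier cases is not universal. For $K_{4,2}^+$ the exponent is $9/4$ at the threshold and $7/3$ at any fixed positive distance above it, and every rational number occurs as an exponent modulo $1$. All of these results rest on a reduction, valid also when $c$ grows with $m$, to joins of a graph with an independent set.
\end{abstract}

\section{Introduction}\label{sec1}

A graph that is dense enough to contain a fixed graph $F$ usually contains many copies of it. The prototype is Rademacher's theorem that one edge beyond Mantel's bound creates $\lfloor n/2\rfloor$ triangles in an $n$-vertex graph. Mubayi~\cite{Mub} and Pikhurko and Yilma~\cite{PY} extended it to \emph{color-critical} graphs, that is, graphs whose chromatic number drops when a suitable edge is removed. This paper concerns the edge-spectral version of the question, in which the host graph has a given number of edges and a large spectral radius.

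We write $|G|$, $e(G)$ and $\rho(G)$ for the order, the size and the adjacency spectral radius of a graph $G$, and we call $\dens(G):=e(G)/|G|$ its \emph{density}. The number of copies of $F$ in $G$ is $N(F,G)$. The letter $F$ always denotes a graph with at least one edge and no isolated vertices. The edgeless graph on $n$ vertices is $E_n$, and $\vee$ denotes the join. A \emph{book} is a graph $K_2\vee E_n$. The graph $K_{s,t}^+$ is $K_{s,t}$ with one extra edge in the class of size $s$.

\subsection{The Brualdi--Hoffman--Tur\'an threshold}

Let $\Lambda(m,F)$ be the largest spectral radius of an $F$-free graph with $m$ edges. Nosal~\cite{Nos} proved that $\Lambda(m,K_3)=\sqrt m$. Li, Liu and Zhang~\cite{LLZa} proved that $\Lambda(m,F)=(1+o(1))\sqrt m$ whenever $\chi(F)=3$.

The next term depends on $F$. If $K_k\vee E_n$ has $m$ edges, then its spectral radius is the positive root $g_k(m)$ of $x^2-(k-1)x=m-\binom k2$, namely
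\[
g_k(m)=\frac{k-1+\sqrt{4m-k^2+1}}{2}=\sqrt m+\frac{k-1}{2}-O(m^{-1/2}).
\]
For large $m$, this is a sharp upper bound on $\Lambda(m,F)$ when $F=C_{2k+1}$ (see~\cite{LZS}) and when $F=K_{k+1,t}^+$ with $t>k\ge2$ (see~\cite{LLZb}). The paper~\cite{LLZb} also gives an asymptotic formula for all color-critical graphs of chromatic number three. The natural parameter in this setting is therefore the \emph{surplus} $\rho(G)-\sqrt m$, and we study
\[
h_F(m,c):=\min\bigl\{N(F,G):\ e(G)=m,\ \rho(G)\ge\sqrt m+c\bigr\}.
\]

\subsection{Counting copies above the threshold}

Bollob\'as and Nikiforov~\cite{BN} and Ning and Zhai~\cite{NZ} bounded the number of triangles in terms of $\rho(G)$ and $m$. Li, Liu and Zhang~\cite{LLZc} showed that $\rho(G)>\sqrt m$ forces a book with $\Omega(\sqrt m)$ vertices, and they asked for a general theory.

\begin{prob}[\cite{LLZc}]\label{prob}
How many copies of a given color-critical graph must an $m$-edge graph contain when its spectral radius exceeds the edge-spectral Tur\'an bound?
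\end{prob}

For $\chi(F)\ge4$, Fang, Lin and Zhai~\cite{FLZa} found the asymptotic answer at the threshold. Chen and Li~\cite{CL} showed that the count then grows linearly with the distance from the threshold, as long as that distance is at most a small constant. Even cycles and the graphs $K_{t,t}$ were treated by Li, Lin, Liu and Zhang~\cite{LLLZ}. For $\chi(F)=3$, the closest result to ours is the following.

\begin{thm}[Fang, Lin and Zhai~\cite{FLZb}]\label{thm:FLZ}
Let $3\le s\le t+1$ and $k\ge2$, and let $G$ have $m$ edges, where $m$ is large. If $\rho(G)>g_{s-1}(m)$, then $N(K_{s,t}^+,G)=\Omega(m^{(s+t-1)/2})$. If $\rho(G)>g_k(m)$, then $N(C_{2k+1},G)=\Omega(m^k)$. Neither exponent can be increased.
\end{thm}

Liu, Lou and Sun~\cite{LLS} subsequently found the sharp constant for odd cycles. In both families the exponent is $(|F|-1)/2$. The paper~\cite{FLZb} singles out the question of whether crossing the threshold always forces polynomially many copies of a color-critical graph.

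\subsection{Main results}

Our first theorem gives the order of $h_F(m,c)$ for an arbitrary graph $F$. The optimal constructions have the form
\[
J(H,m):=H\vee E_{\lceil m/|H|\rceil},
\]
where $H$ is a power of a rooted graph, as in the work of Bukh and Conlon~\cite{BC}.

\begin{definition}\label{def:template}
A \emph{template} is a pair $(C,R)$, where $C$ is a graph and $R\subseteq V(C)$. Let $C^p$ consist of $p$ copies of $C$ that share $R$ and are otherwise disjoint. Put $\dens(C,R):=\lim_{p\to\infty}\dens(C^p)$. The template is \emph{bounded} if $R=V(C)$.

Let $F$ have $f$ vertices. Let $\mathcal P_F(C,R)$ be the set of all pairs $(\kappa,|I|)$, where $I$ is an independent set of $F$, $\varphi$ is an embedding of $F-I$ into $C^f$, and $\kappa$ is the number of components of $F-I-\varphi^{-1}(R)$. Define
\[
\vartheta_F(C,R):=\min_{0\le\alpha\le1/2}\ \max_{(\kappa,i)\in\mathcal P_F(C,R)}\bigl(\alpha\kappa+(1-\alpha)i\bigr),
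\]
where only $\alpha=0$ is allowed for a bounded template, and $\max\varnothing=-\infty$. Finally, let
\[
\theta_F(c):=\min\{\vartheta_F(C,R):\ \dens(C,R)>c\}.
\]
\end{definition}

The inner maximum is the exponent of the number of copies of $F$ in $J(C^p,m)$ when $p$ has order $m^\alpha$. We use the convention $m^{-\infty}=0$.

\begin{thm}\label{thm:main}
Let $F$ be any graph with $f$ vertices. Then $\theta_F$ is a nondecreasing step function with finitely many jumps, and its finite values are rational. For every $c>0$ at which $\theta_F$ does not jump,
\[
h_F(m,c)=\Theta\bigl(m^{\theta_F(c)}\bigr).
\]
Moreover, for every $c\ge2f$,
\begin{equation}\label{eq:explicit}
\theta_F(c)=\min_{0\le\alpha\le1/2}\ \max_I\ \Bigl(\alpha\bigl(f-e(F-I)\bigr)+(1-2\alpha)|I|\Bigr),
\end{equation}
where $I$ ranges over the independent sets of $F$ for which $F-I$ is a forest.
\end{thm}

The second theorem concerns the exact threshold. For a color-critical graph $F$ with $\chi(F)=3$, let $\tau(F)$ be the largest size of an independent set whose deletion leaves exactly one edge. Such a set exists and is nonempty. If $F$ is contained in a book, then the book theorem of~\cite{LLZc} already gives $\Omega(m^{(|F|-2)/2})$ copies above the threshold. We handle all other graphs.

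\begin{thm}\label{thm:critical}
Let $F$ be a color-critical graph with $f$ vertices and $\chi(F)=3$ that is not contained in a book. If $m$ is large, then every $m$-edge graph $G$ with $\rho(G)>\Lambda(m,F)$ satisfies
\[
N(F,G)=\Omega\bigl(m^{\min\{\tau(F),\,(f-1)/2\}}\bigr).
\]
If $\tau(F)\ge(f-1)/2$, this is tight up to a constant factor. If $\tau(F)<(f-1)/2$, there are such graphs $G$ with $O(m^\theta)$ copies of $F$ for some fixed $\theta<(f-1)/2$.
\end{thm}

So the question from~\cite{FLZb} has a positive answer for all color-critical graphs of chromatic number three. Theorem~\ref{thm:critical} contains Theorem~\ref{thm:FLZ} and identifies exactly when its exponent is correct.

Our third theorem settles the range $s\ge t+2$, which Theorem~\ref{thm:FLZ} leaves open. In this range $K_t\vee E_n$ is $K_{s,t}^+$-free, and the sharp threshold is $g_t(m)$.

\begin{thm}\label{thm:Kst}
Let $t\ge2$ and $s=t+j+1$ with $j\ge1$, and let $F=K_{s,t}^+$.

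{\rm (i)} The minimum of $N(F,G)$ over all $m$-edge graphs with $\rho(G)>g_t(m)$ is $\Theta(m^{t+j\alpha_*})$, where
\[
\alpha_*:=\max\Bigl\{\frac{j}{2j+t},\ \frac{2j-1}{2(2j+t-2)}\Bigr\}.
\]

{\rm (ii)} Put $L:=2j+t-1$. There is $\delta>0$ such that, for every fixed $\varepsilon>0$ and uniformly for $\frac{t-1}{2}+\varepsilon\le c\le\delta\sqrt m$,
\[
h_F(m,c)=\Theta\bigl(c^{\,1+j(t-1)/L}\,m^{\,t+j^2/L}\bigr).
\]
\end{thm}

For $K_{4,2}^+$ the two exponents of $m$ are $9/4$ and $7/3$, whereas $(|F|-1)/2=5/2$. Taking $j=2p$ and $t=4p(q-1)+1$, with $p\ge1$ and $q\ge2$, gives $j^2/L=p/q$. Hence every rational number is congruent modulo $1$ to the exponent of some color-critical graph.

The lower bounds come from the following reduction, in which the surplus may depend on $m$ and one graph $H$ works for all $F$ at once.

\begin{thm}\label{thm:join}
For every $f$ and every $\varepsilon>0$ there is $\delta>0$ such that the following holds for all large $m$. If $G$ has $m$ edges and $\rho(G)\ge\sqrt m+c$ with $c\ge\varepsilon$, then there is a graph $H$ with $|H|\le3\sqrt m$ and $\dens(H)\ge(1-\varepsilon)c$ such that
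\[
N(F,G)\ge\delta\, N\bigl(F,J(H,m)\bigr)\qquad\text{for every $F$ with at most $f$ vertices.}
\]
\end{thm}

\begin{cor}\label{cor:growing}
Let $h^*_F(m,d)$ be the minimum of $N(F,J(H,m))$ over all $H$ with $|H|\le\sqrt m/4$ and $\dens(H)\ge d$. Then, for large $m$ and uniformly for $1\le c\le\sqrt m/100$,
\[
\Omega\bigl(h^*_F(m,c/20)\bigr)\le h_F(m,c)\le h^*_F(m,2c).
\]
\end{cor}

The quantity $h_F^*$ involves no eigenvalues. It is an ordinary supersaturation problem for the graphs $F-I$, which are closely related to Simonovits's decomposition family~\cite{Sim} and also govern the threshold in~\cite{LLZb}.

We do not determine leading constants. At a jump of $\theta_F$, Theorem~\ref{thm:main} only places $h_F(m,c)$ between the orders on the two sides. In particular, when $\tau(F)<(f-1)/2$, we find the exponent at the exact threshold only for $K_{s,t}^+$.

Section~\ref{sec2} collects the tools, and Section~\ref{sec3} gives the constructions. Section~\ref{sec4} studies a core subgraph, which is used in Section~\ref{sec5} to prove Theorem~\ref{thm:join}. Theorem~\ref{thm:main} is proved in Section~\ref{sec6}, and Theorems~\ref{thm:critical} and~\ref{thm:Kst} in Section~\ref{sec7}.

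\section{Preliminaries}\label{sec2}

We often work with a sequence of graphs whose size $m$ tends to infinity, and we pass to subsequences freely. Implied constants may depend on $f$ and on the sequence. Every $o(1)$ is uniform over the vertices concerned.

A \emph{Perron vector} of $G$ is a nonnegative unit eigenvector of the adjacency matrix $A(G)$ for $\rho(G)$. We write $d(G,G')$ for the size of the symmetric difference of two edge sets, $K_{A,B}$ for the complete bipartite graph with classes $A$ and $B$, and $\inj(F',H)$ for the number of embeddings of $F'$ into $H$ as a subgraph.

\begin{lem}\label{lem:basic}
Let $G$ have $m\ge1$ edges, and put $\rho=\rho(G)$.

{\rm (i)} We have $\rho\le\sqrt{2m}$, and $\rho\le\sqrt m$ if $G$ is bipartite.

{\rm (ii)} Suppose that $V(G)\setminus P$ is independent. Let $H=G[P]$, and let $\bz$ be the normalized restriction of a Perron vector to $P$. Then $\rho^2\le\rho\,\bz^\top A(H)\bz+m-e(H)$.
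\end{lem}

\begin{proof}
Part (i) holds because $\operatorname{tr}A(G)^2=2m$ and a bipartite graph has a symmetric spectrum. For (ii), let $M$ be the biadjacency matrix between $P$ and its complement. Eliminating the entries outside $P$ from the eigenvalue equation gives $\rho^2\bz=\rho A(H)\bz+MM^\top\bz$. Now take the inner product with $\bz$ and use $\|M^\top\bz\|^2\le m-e(H)$.
\end{proof}

\begin{lem}\label{lem:count}
Let $|F|\le f\le b$.

{\rm (i)} We have $N(F,H\vee E_b)=\Theta\bigl(\sum_I\inj(F-I,H)\,b^{|I|}\bigr)$, where $I$ ranges over the independent sets of $F$ and the constants depend only on $f$.

{\rm (ii)} Suppose that $H\subseteq G$ and that every set of at most $f$ vertices of $H$ has at least $\gamma b\ge2f$ common neighbors in $G$. Then $N(F,G)=\Omega(N(F,H\vee E_b))$, with a constant depending only on $f$ and $\gamma$.
\end{lem}

\begin{proof}
For (i), classify the embeddings of $F$ by the preimage $I$ of $E_b$. For (ii), each embedding of $F-I$ into $H$ extends in at least $(\gamma b/2)^{|I|}$ ways to an embedding of $F$ into $G$.
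\end{proof}

The next lemma is a standard counting form of a theorem of Erd\H os~\cite{Erd64}.

\begin{lem}\label{lem:box}
For all $f$ and $\gamma>0$ there are $\delta>0$ and $n_0$ with the following property. Let $X,Y,Z\subseteq V(G)$ each have at least $n_0$ vertices, and suppose that at least $\gamma|X||Y||Z|$ triples in $X\times Y\times Z$ span triangles. Then $N(F,G)\ge\delta N(F,K_{|X|,|Y|,|Z|})$ whenever $|F|\le f$.
\end{lem}

\begin{proof}
Choose $f$ vertices from each of $X,Y,Z$, uniformly and independently. By three applications of Jensen's inequality, all $f^3$ transversal triples span triangles with probability at least $\gamma^{f^3}$. Two chosen vertices coincide with probability at most $9f^2/n_0$. So, for large $n_0$, each proper coloring of $F$ with class sizes $f_1,f_2,f_3$ gives at least $\frac12\gamma^{f^3}|X|^{f_1}|Y|^{f_2}|Z|^{f_3}$ embeddings of $F$ into $G$. There are at most $3^f$ such colorings.
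\end{proof}

We need the triangle case of the supersaturation--stability theorem of~\cite{FLZa}, which extends the stability theorem of~\cite{LLZa}. This case has a short proof.

\begin{lem}\label{lem:stab}
If $\rho(G)\ge\sqrt m$ and $N(K_3,G)=o(m^{3/2})$, then $d(G,K_{A,B})=o(m)$ for some disjoint sets $A,B\subseteq V(G)$.
\end{lem}

\begin{proof}
Let $\bx$ be a Perron vector, and let $\by$ be a unit eigenvector for the least eigenvalue $-\rho'$. The eigenvalues other than $\rho=\rho(G)$ have squares summing to at most $m$. Hence $\rho'\le\sqrt m$ and $6N(K_3,G)\ge\rho^3-\rho'm$. It follows that $\rho$ and $\rho'$ are both $(1+o(1))\sqrt m$, and that the squares of the remaining eigenvalues sum to $o(m)$. Since $|\by|^\top A(G)|\by|\ge\rho'$, we get $\||\by|-\bx\|=o(1)$.

Let $\mathbf p$ and $\mathbf q$ be the parts of $\bx$ supported on $S=\{v:y_v\ge0\}$ and on its complement. Then $A(G)$ is within $o(\sqrt m)$ of $2\sqrt m(\mathbf p\mathbf q^\top+\mathbf q\mathbf p^\top)$ in the Frobenius norm. So all but $o(m)$ edges join $S$ to its complement, and their biadjacency matrix $M$ is within $o(\sqrt m)$ of $2\sqrt m\,\mathbf p\mathbf q^\top$.

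By averaging, some nonzero row of $M$ is approximated with relative error $o(1)$. If $B$ is its support, then the angle between $\mathbf q$ and $\mathbf 1_B$ is $o(1)$. A column gives a set $A$ with the same property for $\mathbf p$. Thus $M$ is within $o(\sqrt m)$ of $\gamma\mathbf 1_A\mathbf 1_B^\top$, where $\gamma=\sqrt{m/(|A||B|)}$. As $M$ is a $0$--$1$ matrix, $\min\{\gamma,|1-\gamma|\}=o(\gamma)$. Hence $\gamma\to1$, and the lemma follows.
\end{proof}

\begin{lem}\label{lem:vector}
Suppose that $d(G,K_{A,B})=o(m)$, and put $a=|A|$ and $b=|B|$. Then $ab=(1+o(1))m$ and $\rho(G)=(1+o(1))\sqrt m$. Every Perron vector $\bx$ of $G$ satisfies $\|\bx-\bx^0\|=o(1)$, where $\bx^0:=\mathbf 1_A/\sqrt{2a}+\mathbf 1_B/\sqrt{2b}$.
\end{lem}

\begin{proof}
The two adjacency matrices differ by a matrix of norm $o(\sqrt m)$. The graph $K_{A,B}$ has just one positive eigenvalue, namely $\sqrt{ab}$, with eigenvector $\bx^0$. Hence $(1-o(1))\sqrt{ab}\le\bx^\top A(K_{A,B})\bx\le\sqrt{ab}\,\langle\bx,\bx^0\rangle^2$.
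\end{proof}

\section{Sharpness constructions}\label{sec3}

\begin{lem}\label{lem:constr}
Let $H$ have $a$ vertices and density $d$, where $(d+1)a\le m$. Then $J(H,m)$ has a subgraph $G$ with exactly $m$ edges and
\[
\rho(G)\ge\sqrt m+d-\frac{(d+1)a}{\sqrt m}.
\]
\end{lem}

\begin{proof}
Let $b=\lfloor(m-e(H))/a\rfloor$. Start with $H\vee E_b$, and join one further vertex to $m-e(H)-ab$ vertices of $H$ if this number is positive. The quotient matrix of $H\vee E_b$ has rows $(2d,b)$ and $(a,0)$, so $\rho(G)\ge d+\sqrt{d^2+ab}$. Finally, $ab\ge m-(d+1)a$, and $\sqrt{m-y}\ge\sqrt m-y/\sqrt m$ for $0\le y\le m$.
\end{proof}

\begin{lem}\label{lem:upper}
For every $F$ and every fixed $c>0$, we have $h_F(m,c)=O(m^{\theta_F(c)})$.
\end{lem}

\begin{proof}
Choose a template $(C,R)$ of density greater than $c$, and a value $\alpha$, that attain $\theta_F(c)$. If the template is bounded, let $p=1$. Otherwise fix a large constant $K$ and choose $p=\Theta(m^\alpha)$ with $K\le p\le\sqrt m/K$. In both cases, Lemma~\ref{lem:constr} gives an $m$-edge graph $G\subseteq J(C^p,m)$ with $\rho(G)\ge\sqrt m+c$.

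Consider an embedding $\varphi$ of $F-I$ into $C^p$. Each of the $\kappa$ components of $F-I-\varphi^{-1}(R)$ lies in a single copy of $C$. The embedding is determined, up to $O(1)$ choices, by the indices of these copies, and $(\kappa,|I|)\in\mathcal P_F(C,R)$. By Lemma~\ref{lem:count}(i),
\[
N(F,G)=O\Bigl(\sum_{(\kappa,i)\in\mathcal P_F(C,R)}p^\kappa(m/p)^i\Bigr)=O\bigl(m^{\theta_F(c)}\bigr).\qedhere
\]
\end{proof}

\section{Properties of a core subgraph}\label{sec4}

Throughout this section, $G$ has $m$ edges, $c:=\rho(G)-\sqrt m>0$, and $d(G,K_{A,B})\le\xi m$, where $\xi>0$ and $\xi\to0$. We put $a=|A|$ and $b=|B|$, and we assume that $a\le b$ and $a\to\infty$.

The following definition is a variant of the $\varepsilon$-core of~\cite{FLZb}, adapted so that the surplus is preserved.

\begin{definition}
Let $\eta=\xi^{1/4}$. A \emph{core} of $G$ is a spanning subgraph $G'$ that maximizes $\rho(G')-(1-\eta)\sqrt{e(G')}$.
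\end{definition}

Fix a core $G'$, with $m'$ edges, spectral radius $\lambda$ and Perron vector $\bx$. Degrees and neighborhoods in this section refer to $G'$.

\begin{lem}\label{Lem4.1}
We have $m'=(1-o(1))m$ and $\lambda\ge\sqrt{m'}+c$. Moreover,
\[
x_ux_v\ge\frac{1-o(1)}{4\sqrt m}\quad\text{for every edge $uv$ of $G'$},\qquad
2\lambda^2x_u^2\ge(1-o(1))d(u)\quad\text{for every vertex $u$}.
\]
\end{lem}

\begin{proof}
Comparing $G'$ with $G$ gives $\lambda-\sqrt{m'}\ge c+\eta(\sqrt m-\sqrt{m'})$. Splitting $G'$ into its edges inside and outside $K_{A,B}$ and applying Lemma~\ref{lem:basic}(i) gives $\lambda\le\sqrt{m'}+\sqrt{2\xi m}$. Hence $\sqrt m-\sqrt{m'}\le\sqrt2\,\xi^{1/4}\sqrt m$. In particular $d(G',K_{A,B})=o(m)$, so Lemma~\ref{lem:vector} applies to $G'$.

By maximality, deleting $k$ edges from $G'$ lowers the spectral radius by at least $(1-\eta)k/(2\sqrt m)$. Deleting one edge $uv$ lowers it by at most $2x_ux_v$. This proves the bound for edges.

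For a set $R$ of vertices, let $\sigma=\sum_{r\in R}x_r^2$, and let $\bx'$ be obtained from $\bx$ by setting the entries on $R$ to zero. The eigenvalue equation gives
\begin{equation}\label{eq:delete}
\bx'^\top A(G')\bx'\ge\lambda(1-2\sigma),\qquad \|\bx'\|^2=1-\sigma.
\end{equation}
Taking $R=\{u\}$, we see that deleting all edges at $u$ lowers the spectral radius by at most $\lambda x_u^2/(1-x_u^2)$. Since $a\to\infty$, we have $d(u)\le b+o(m)=o(m)$, and so $x_u^2\le d(u)/\lambda^2=o(1)$. The bound for vertices follows.
\end{proof}

For each vertex $u$, define
\[
\mu_u:=\frac{|N(u)\cap A|}{a},\qquad \nu_u:=\frac{|N(u)\cap B|}{b},\qquad w_u:=\mu_u\sqrt a+\nu_u\sqrt b.
\]

\begin{lem}\label{Lem4.2}
Every non-isolated vertex $u$ of $G'$ satisfies
\[
x_u=(1+o(1))\frac{w_u}{\sqrt{2m}},\qquad w_u^2\ge(1-o(1))(\mu_ua+\nu_ub),\qquad \mu_u+\nu_u\ge1-o(1).
\]
\end{lem}

\begin{proof}
By the eigenvalue equation, the Cauchy--Schwarz inequality and Lemmas~\ref{lem:vector} and~\ref{Lem4.1},
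\[
\bigl|\sqrt2\lambda x_u-w_u\bigr|\le\sqrt{2d(u)}\,\|\bx-\bx^0\|=o(\lambda x_u).
\]
This gives the first statement and shows that $w_u>0$. The second follows from Lemma~\ref{Lem4.1}, because $d(u)\ge\mu_ua+\nu_ub$. The third follows from $w_u^2\le(\mu_u+\nu_u)(\mu_ua+\nu_ub)$.
\end{proof}

\begin{lem}\label{Lem4.3}
Suppose that $b/a\to\infty$, and let $P=\{u:\nu_u\ge1/2\}$. Then $|P|=(1+o(1))a$, and $V(G')\setminus P$ is independent in $G'$. Every $u\in P$ has $\nu_u=1-o(1)$ and $x_u=(1+o(1))/\sqrt{2a}$.
\end{lem}

\begin{proof}
Each vertex in the symmetric difference $P\triangle A$ lies in at least $b/2$ of the pairs counted by $d(G',K_{A,B})$. So there are $o(a)$ such vertices.

For a non-isolated vertex $u$, Lemma~\ref{Lem4.2} gives $(1-o(1))\sqrt{\nu_ub}\le\sqrt a+\nu_u\sqrt b$, that is,
\[
\sqrt{\nu_u}\,\bigl(1-o(1)-\sqrt{\nu_u}\bigr)\le\sqrt{a/b}=o(1).
\]
If $u\in P$, then $\nu_u=1-o(1)$ and $w_u=(1+o(1))\sqrt b$, which gives the value of $x_u$. If $u\notin P$, then $\nu_u=O(a/b)$ and $w_u=O(\sqrt a)$, so $x_u^2=O(a/m)=o(1/\sqrt m)$. By Lemma~\ref{Lem4.1}, no two such vertices are adjacent.
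\end{proof}

When $a$ and $b$ are comparable, the surplus can also come from edges inside $B$ and from vertices with many neighbors on both sides. The next lemma accounts for all of these contributions.

\begin{lem}\label{Lem4.4}
Suppose that $b=O(a)$. There is a constant $K\ge1$, depending only on the bound for $b/a$, with the following property. Let $0\le\delta\le1/(10K)$, possibly depending on $m$. Let $R$ be a set of $o(\sqrt m)$ non-isolated vertices such that $\min\{\mu_u,\nu_u\}\le\delta$ for all $u\notin R$. Then, after possibly interchanging the roles of $A$ and $B$, there is a set $P$, disjoint from $R$, such that
\begin{enumerate}
\item[\rm(i)] $|P\triangle A|=o(\sqrt m)$ and $|P|\le2.5\sqrt m$;
\item[\rm(ii)] every vertex of $P$ has at least $(1-\delta-o(1))|B|$ neighbors in $B$;
\item[\rm(iii)] $c\le(1+2K\delta+o(1))\dens(G'[P])+\sum_{r\in R}(\mu_r\nu_r+o(1))$.
\end{enumerate}
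\end{lem}

\begin{proof}
Divide the non-isolated vertices outside $R$ into the set $P$ of those with $\nu_u\ge\mu_u$ and the set $Q$ of the others. By Lemma~\ref{Lem4.2}, vertices of $P$ have $\mu_u\le\delta$ and $\nu_u\ge1-\delta-o(1)$, and the symmetric statement holds for $Q$. As in Lemma~\ref{Lem4.3}, both $|P\triangle A|$ and $|Q\triangle B|$ are $o(\sqrt m)$. For a suitable $K$, Lemma~\ref{Lem4.2} also gives
\[
2x_u^2\le\frac{1+K\delta+o(1)}{a}\quad(u\in P),\qquad 2x_u^2\le\frac{1+K\delta+o(1)}{b}\quad(u\in Q).
\]

Let $e(P)$ and $e(Q)$ count the edges of $G'$ inside $P$ and $Q$, and let $m_0$ count those between them. In~\eqref{eq:delete} we have $\sigma=O(|R|/\sqrt m)=o(1)$. The edges between $P$ and $Q$ contribute at most $\sqrt{m_0}\,(1-\sigma)$ to $\bx'^\top A(G')\bx'$. Therefore
\[
(\lambda-\sqrt{m_0})(1-\sigma)\le\lambda\sigma+(1+K\delta+o(1))\Bigl(\frac{e(P)}a+\frac{e(Q)}b\Bigr),
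\]
where $\lambda\sigma=\sum_{r\in R}\bigl(w_r^2/(2\sqrt m)+o(1)\bigr)$. On the other hand,
\[
\sqrt{m'}-\sqrt{m_0}\ge\frac{m'-m_0}{2\sqrt m}\ge\frac{1}{2\sqrt m}\Bigl(e(P)+e(Q)+\sum_{r\in R}\bigl(\mu_ra+\nu_rb-|R|\bigr)\Bigr).
\]
Note that $w_r^2-\mu_ra-\nu_rb\le2\mu_r\nu_r\sqrt{ab}$. Since $c\le\lambda-\sqrt{m'}$, subtraction gives
\[
c\le k_a\frac{e(P)}{a}+k_b\frac{e(Q)}{b}+\sum_{r\in R}(\mu_r\nu_r+o(1)),\qquad\text{where } k_y=1+K\delta+o(1)-\frac{y}{2\sqrt m}.
\]
Here $k_a>0$, because $a\le(1+o(1))\sqrt m$. If $k_b\le0$, then $P$ has the required properties. Otherwise $b\le2.3\sqrt m$, and $k_a+k_b\le1+2K\delta+o(1)$ because $a+b\ge2\sqrt{ab}$. In that case we take whichever of $P$ and $Q$ induces the larger density.
\end{proof}

\section{Proof of Theorem~\ref{thm:join}}\label{sec5}

We prove a sequential version that records some further information.

\begin{prop}\label{prop}
Fix $f$ and $0<\varepsilon<1$. Let $G$ run through a sequence of graphs with $m\to\infty$ in which $c:=\rho(G)-\sqrt m$ is at least a positive constant. Along a subsequence there are graphs $H$ with $|H|\le3\sqrt m$ and $\dens(H)\ge(1-\varepsilon)c$ such that
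\begin{equation}\label{eq:dom}
N(F,G)=\Omega\bigl(N(F,J(H,m))\bigr)\qquad\text{whenever }|F|\le f,
\end{equation}
and one of the following holds.
\begin{enumerate}
\item[\rm(A)] $H$ is fixed, and $H\vee E_m$ has a subgraph with $m'=m$ edges and spectral radius $\lambda\ge\rho(G)$.
\item[\rm(B)] $|H|\to\infty$ and $|H|=o(\sqrt m)$, and $G$ has a subgraph with $m'=(1-o(1))m$ edges and spectral radius $\lambda\ge\sqrt{m'}+c$.
\item[\rm(C)] $|H|=\Theta(\sqrt m)$.
\end{enumerate}
In cases {\rm (A)} and {\rm (B)} we also have $\lambda=(1+o(1))\sqrt m$ and $\dens(H)\ge(1-o(1))c$, and there is a unit vector $\bz$ on $V(H)$, with all entries $(1+o(1))/\sqrt{|H|}$, such that
\begin{equation}\label{eq:star}
\lambda^2\le\lambda\,\bz^\top A(H)\bz+m'-e(H).
\end{equation}
\end{prop}

\begin{proof}
In cases (A) and (B), the bound on the density follows from the other statements, since~\eqref{eq:star} gives
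\[
c\le\lambda-\sqrt{m'}=\frac{\lambda^2-m'}{\lambda+\sqrt{m'}}\le(1+o(1))\dens(H).
\]

We shall twice use the graph $H_0:=K_{\lceil2c\rceil,\lfloor\sqrt m\rfloor}$. Since $c\le(\sqrt2-1)\sqrt m$, it has density at least $c$ and at most $2\sqrt m$ vertices. The graph $J(H_0,m)$ is complete tripartite, with classes of sizes $O(c)$, $O(\sqrt m)$ and $O(\sqrt m)$.

Suppose first that $N(K_3,G)\ge\gamma m^{3/2}$ for a constant $\gamma>0$. Let $X$ be the set of vertices of degree at least $\gamma\sqrt m/2$, so that $|X|\le4\sqrt m/\gamma$. At most $\sum_{v\notin X}d(v)^2/2\le\gamma m^{3/2}/2$ triangles have a vertex outside $X$. Hence $X$ spans at least $\gamma m^{3/2}/2$ triangles, and $|X|=\Theta(\sqrt m)$. Lemma~\ref{lem:box}, with all three sets equal to $X$, gives~\eqref{eq:dom} for $H=H_0$. This is case (C).

We may now assume that $N(K_3,G)=o(m^{3/2})$. Take $A$ and $B$ from Lemma~\ref{lem:stab}, with sizes $a\le b$. After passing to a subsequence, one of the following four cases occurs.

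\medskip\noindent\textbf{Case 1.} $a$ is constant.\medskip

We may assume that $H:=G[A]$ is fixed. Each vertex of $A$ misses only $o(m)=o(b)$ vertices of $B$, so Lemma~\ref{lem:count}(ii) gives~\eqref{eq:dom}.

Let $\rho=\rho(G)$, and let $\bx$ be a Perron vector of $G$. Let $D$ be the graph formed by the $q=o(m)$ edges that avoid $A$, without isolated vertices, and let $\bx_D$ be the restriction of $\bx$ to $V(D)$. We have $|D|\le2q$ and $\rho(D)\le\sqrt{2q}$. The eigenvalue equation on $V(D)$ gives $\rho\|\bx_D\|\le\sqrt{2aq}+\sqrt{2q}\,\|\bx_D\|$. Hence $\|\bx_D\|^2=O(q/m)$, and
\[
\bx_D^\top A(D)\bx_D\le\sqrt{2q}\,\|\bx_D\|^2=o(q/\sqrt m).
\]

Fix $u\in A$. By Lemma~\ref{lem:vector}, $x_u^2=(1+o(1))/(2a)$. Form $G^*$ from $G$ by deleting the edges of $D$ and attaching $q$ new leaves to $u$. Extend $\bx$ to a vector $\by$ by giving each new leaf the entry $x_u/\rho$. Then
\[
\by^\top A(G^*)\by-\rho\|\by\|^2=\frac{qx_u^2}{\rho}-\bx_D^\top A(D)\bx_D\ge0,
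\]
so $\lambda:=\rho(G^*)\ge\rho$. Apart from isolated vertices, $G^*$ is an $m$-edge subgraph of $H\vee E_m$. Since $d(G^*,K_{A,B})=o(m)$, Lemmas~\ref{lem:basic}(ii) and~\ref{lem:vector} give~\eqref{eq:star}. This is case (A).

\medskip
In the remaining cases $a\to\infty$. We take a core $G'$ and use the notation of Section~\ref{sec4}.

\medskip\noindent\textbf{Case 2.} $a\to\infty$ and $b/a\to\infty$.\medskip

Let $H=G'[P]$, with $P$ as in Lemma~\ref{Lem4.3}. Any $f$ vertices of $P$ have $(1-o(1))b=(1-o(1))m/|H|$ common neighbors in $B$, which gives~\eqref{eq:dom}. Lemma~\ref{lem:basic}(ii), applied to $G'$, gives~\eqref{eq:star}. This is case (B).

\medskip\noindent\textbf{Case 3.} $b=O(a)$ and $c\to\infty$.\medskip

Fix $\delta>0$ small in terms of $\varepsilon$, $f$ and the constant $K$ of Lemma~\ref{Lem4.4}. Let $R=\{u:\min\{\mu_u,\nu_u\}>\delta\}$. Each vertex of $R$ lies in at least $\delta a$ edges outside $K_{A,B}$, so $|R|=o(\sqrt m)$.

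If $|R|=o(c)$, let $H=G'[P]$, with $P$ as in Lemma~\ref{Lem4.4}. Then $\dens(H)\ge(1-\varepsilon)c$, and any $f$ vertices of $P$ have at least $|B|/2$ common neighbors. So~\eqref{eq:dom} holds.

Otherwise we may assume that $|R|=\Omega(c)$, and in particular that $|R|\to\infty$. Each vertex of $R$ forms a triangle with at least $(\delta^2-o(1))ab$ pairs in $A\times B$. Lemma~\ref{lem:box}, applied to $R$, $A$ and $B$, gives~\eqref{eq:dom} for $H=H_0$. Both outcomes are case (C).

\medskip\noindent\textbf{Case 4.} $b=O(a)$ and $c$ tends to a finite limit.\medskip

List the non-isolated vertices as $r_1,r_2,\dots$ in nonincreasing order of $\min\{\mu_u,\nu_u\}$. By a diagonal argument, we may assume that $(\mu_{r_i},\nu_{r_i})$ tends to a limit $(\bar\mu_i,\bar\nu_i)$ for every $i$. Put $S=\sum_i\bar\mu_i\bar\nu_i$.

We claim that, after possibly interchanging $A$ and $B$, there are a constant $k$ and a set $P$ avoiding $r_1,\dots,r_k$ with the following properties. The set $P$ satisfies Lemma~\ref{Lem4.4}(i), each of its vertices has $(1-o(1))|B|$ neighbors in $B$, and
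\begin{equation}\label{eq:case4}
\dens(G'[P])+\sum_{i\le k}\bar\mu_i\bar\nu_i\ge(1-\varepsilon/2)c.
\end{equation}

If $S=\infty$, choose $k$ so that the sum alone exceeds $c$. Since $d(G',K_{A,B})=o(m)$, all but $o(a)$ vertices of $A$ miss only $o(b)$ vertices of $B$. Let $P$ consist of these vertices, other than $r_1,\dots,r_k$.

If $S<\infty$, then $\min\{\bar\mu_i,\bar\nu_i\}\to0$ as $i\to\infty$. Apply Lemma~\ref{Lem4.4} with $R=\{r_1,\dots,r_\ell\}$, where $\ell\to\infty$ sufficiently slowly. We may then take $\delta=o(1)$, and the sum in part (iii) is at most $S+o(1)$. Inequality~\eqref{eq:case4} follows for a large constant $k$. This proves the claim.

We now use the simplest form of dependent random choice (see~\cite{FS}). Choose $y\in B$ uniformly, and consider the random set $\{i\le k:r_iy\in E(G')\}$. We may assume that its distribution converges. In the limit it contains $i$ with probability $\bar\nu_i$. So some set $U\subseteq\{1,\dots,k\}$ of positive limiting probability satisfies
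\[
\sum_{i\in U}\bar\mu_i\ge\sum_{i\le k}\bar\mu_i\bar\nu_i.
\]
Let $H$ be the subgraph of $G'$ induced by $P\cup\{r_i:i\in U\}$. Each $r_i$ has $(\bar\mu_i+o(1))|P|$ neighbors in $P$, so~\eqref{eq:case4} gives $\dens(H)\ge(1-\varepsilon)c$. The vertices $r_i$ with $i\in U$ have $\Omega(|B|)$ common neighbors in $B$, and each vertex of $P$ misses only $o(|B|)$ of them. Hence Lemma~\ref{lem:count}(ii) gives~\eqref{eq:dom}. This is case (C).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:join}}]
We may assume that $\varepsilon<1$. If the theorem fails, then for every $n$ there is a counterexample for $\delta=1/n$ with at least $n$ edges. This sequence contradicts Proposition~\ref{prop}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:growing}}]
The upper bound follows from Lemma~\ref{lem:constr}, since $d-(d+1)/4\ge c$ when $d\ge2c\ge2$. For the lower bound, take $H$ from Theorem~\ref{thm:join} with $\varepsilon=1/10$. If $|H|>\sqrt m/4$, replace $H$ by a densest induced subgraph on $\lfloor\sqrt m/4\rfloor$ vertices. By averaging, its density is at least $c/20$. By Lemma~\ref{lem:count}(i), this replacement increases $N(F,J(H,m))$ by at most a constant factor.
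\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec6}

We first show that every large graph contains a template of almost the same density, all of whose small configurations are abundant.

\begin{lem}\label{lem:extract}
Fix $F$ and constants $d>3\varepsilon>0$. Let $H$ run through a sequence of graphs with $a=|H|\to\infty$ and $\dens(H)\ge d$. Along a subsequence there are a constant $\gamma>0$ and unbounded templates $(C,R)$ with $\dens(C,R)>d-3\varepsilon$ that have the following property. For every $(\kappa,i)\in\mathcal P_F(C,R)$, there is an independent set $I$ of $F$ with $|I|=i$ and $\inj(F-I,H)\ge(\gamma a/2)^\kappa$.
\end{lem}

\begin{proof}
Let $f=|F|$. After deleting edges, we may assume that $e(H)=\lceil da\rceil$. List the vertices as $v_1,v_2,\dots$ in nonincreasing order of degree. We may assume that $d_H(v_i)/a$ tends to a limit $\gamma_i$ for every $i$. Since $\sum_i\gamma_i\le2d$, we can fix $k$ with $\sum_{i>k}\gamma_i<\varepsilon$. Put $R=\{v_1,\dots,v_k\}$.

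A \emph{piece} is a graph $L$ consisting of $R$ and between $1$ and $f$ further vertices, such that $L-R$ is connected, $L$ has at least one edge, and no edge of $L$ lies inside $R$. Isomorphisms and embeddings of pieces are required to fix $R$ pointwise. There is a constant $M=M(k,f)\ge1$ such that there are at most $M$ pieces up to isomorphism, each with at most $M$ edges. Put $\gamma=\min\{\varepsilon/M^2,1\}$.

We clean $H$ in two steps. First fix $k'>k$ with $\gamma_{k'}<\gamma/(2f)$, and delete all edges at $v_{k+1},\dots,v_{k'}$. This removes at most $\varepsilon a$ edges. Afterwards, every vertex outside $R$ has degree at most $\gamma a/(2f)$.

Next, suppose that some piece occurs in the current graph but does not have $\gamma a$ pairwise edge-disjoint copies. Delete all edges of a maximal edge-disjoint family of its copies, so that the piece no longer occurs. Repeat this as long as possible. There are at most $M$ rounds, and they remove at most $M^2\gamma a\le\varepsilon a$ edges in total.

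Let $C$ be the resulting spanning subgraph of $H$. Then
\[
\dens(C,R)=\frac{e(C)-e(C[R])}{a-k}>d-3\varepsilon
\]
for large $a$. Every piece that occurs in $C$ has $\gamma a$ edge-disjoint copies in $C$. A vertex outside $R$ belongs to at most $\gamma a/(2f)$ of these copies, since each copy containing it uses one of its edges.

Let $I$ and $\varphi:F-I\to C^f$ give the pair $(\kappa,i)$. Each of the $\kappa$ components of $F-I-\varphi^{-1}(R)$ is mapped into a single copy of $C-R$. Together with its edges to $\varphi^{-1}(R)$, such a component is therefore either an isolated vertex or a piece that occurs in $C$. Keep $\varphi$ on $\varphi^{-1}(R)$, and embed the components into $C-R$ one after another. At each stage at most $f$ vertices must be avoided, so at least $\gamma a/2$ choices remain. This gives $(\gamma a/2)^\kappa$ distinct embeddings of $F-I$ into $C\subseteq H$.
\end{proof}

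\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The value $\vartheta_F(C,R)$ depends only on the set $\mathcal P_F(C,R)\subseteq\{0,\dots,f\}^2$ and on whether the template is bounded. So $\theta_F$ takes finitely many values, and it is clearly nondecreasing. A finite value is attained at $\alpha=0$, at $\alpha=1/2$, or where two lines with integer coefficients cross. It is therefore rational.

Let $c$ be a point at which $\theta_F$ does not jump, and put $\theta=\theta_F(c)$. The upper bound is Lemma~\ref{lem:upper}. For the lower bound, we may assume that $\theta$ is finite. Choose $0<\varepsilon<c/4$ with $\theta_F(c-4\varepsilon)=\theta$. Suppose, for contradiction, that some sequence of graphs satisfies $\rho(G)\ge\sqrt m+c$ and $N(F,G)=o(m^\theta)$. Proposition~\ref{prop} gives graphs $H$ that satisfy~\eqref{eq:dom}, with $a=|H|\le3\sqrt m$ and $\dens(H)\ge c-\varepsilon$.

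If $H$ is fixed, consider the bounded template $(H,V(H))$. Lemma~\ref{lem:count}(i) gives
\[
N(F,G)=\Omega\bigl(m^{\vartheta_F(H,V(H))}\bigr)=\Omega(m^\theta),
\]
a contradiction.

If $a\to\infty$, apply Lemma~\ref{lem:extract} with $d=c-\varepsilon$. The templates obtained have density greater than $c-4\varepsilon$, so $\vartheta_F(C,R)\ge\theta$. Write $\min\{a,\sqrt m\}=m^\alpha$, so that $0\le\alpha\le1/2$ and $a=\Theta(m^\alpha)$. By Lemma~\ref{lem:count}(i),
\[
N(F,G)=\Omega\Bigl(\max_{(\kappa,i)\in\mathcal P_F(C,R)}a^\kappa(m/a)^i\Bigr)=\Omega\bigl(m^{\vartheta_F(C,R)}\bigr)=\Omega(m^\theta),
\]
which is again a contradiction.

It remains to prove~\eqref{eq:explicit}. A forest $F-I$ has $\kappa_I:=f-|I|-e(F-I)$ components, so the expression in~\eqref{eq:explicit} equals $\alpha\kappa_I+(1-\alpha)|I|$. By a theorem of Erd\H os~\cite{Erd59}, there is a graph $C$ with girth greater than $f$ and density greater than $c$. The template $(C,\varnothing)$ shows that $\theta_F(c)$ is at most the right-hand side of~\eqref{eq:explicit}.

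Conversely, let $\dens(C,R)>2f$, and let $F-I$ be a forest. Recall that a graph of density greater than $f$ has a subgraph of minimum degree greater than $f$, and hence contains every forest with at most $f$ vertices. If the template is bounded, then $F-I\subseteq C$. So $\vartheta_F(C,R)$ is at least the maximum in~\eqref{eq:explicit} at $\alpha=0$.

If the template is unbounded, then either $\dens(C-R)>f$, or some vertex $v\notin R$ has more than $f$ neighbors in $R$. In the first case, embed the components of $F-I$ into different copies of $C-R$. In the second, send a nonempty color class of each component to copies of $v$, and send the other vertices to neighbors of $v$ in $R$. In both cases $(\kappa,|I|)\in\mathcal P_F(C,R)$ for some $\kappa\ge\kappa_I$. This proves the reverse inequality.
\end{proof}

\section{Proofs of Theorems~\ref{thm:critical} and~\ref{thm:Kst}}\label{sec7}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:critical}}]
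Put $\tau=\tau(F)$, and let $T$ be an independent set of size $\tau$ with $e(F-T)=1$. Since books are $F$-free, Lemma~\ref{lem:constr} with $H=K_2$ gives $\Lambda(m,F)\ge\sqrt m+1/2-o(1)$. So Proposition~\ref{prop}, with $\varepsilon=1/2$, applies to any sequence of graphs with $\rho(G)>\Lambda(m,F)$. It suffices to prove the lower bound along the resulting subsequence. Put $a=|H|$.

If $a\to\infty$, then $\inj(F-T,H)=\Omega(e(H)a^{f-\tau-2})=\Omega(a^{f-\tau-1})$. Since $1\le a\le3\sqrt m$, we obtain
\[
N(F,G)=\Omega\bigl(a^{f-\tau-1}(m/a)^\tau\bigr)=\Omega\bigl(m^\tau a^{f-1-2\tau}\bigr)=\Omega\bigl(m^{\min\{\tau,(f-1)/2\}}\bigr).
\]

Otherwise we are in case (A). The subgraph of $H\vee E_m$ given there has $m$ edges and spectral radius greater than $\Lambda(m,F)$, so it contains $F$. Thus $F-I\subseteq H$ for some independent set $I$. If $a<f-\tau$, then $|I|>\tau$. If $a\ge f-\tau$, we may take $I=T$, because $H$ has an edge. In both cases~\eqref{eq:dom} gives $N(F,G)=\Omega(m^\tau)$.

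For the upper bounds, let $c=2f+1$ and $\theta=\theta_F(c)$. Since $F-T$ is a forest, $\theta$ is finite. By Theorem~\ref{thm:main}, $h_F(m,c)=\Theta(m^\theta)$ is positive for large $m$. Hence $\sqrt m+c>\Lambda(m,F)$, and there are graphs above the threshold with $O(m^\theta)$ copies of $F$.

As $F$ is not bipartite, $e(F-I)\ge1$ for every independent set $I$. So the maximum in~\eqref{eq:explicit} at $\alpha=1/2$ equals $(f-1)/2$, and it is attained exactly by the sets with $e(F-I)=1$. In particular $\theta\le(f-1)/2$. If $\tau<(f-1)/2$, then the lines belonging to these sets all have positive slope $f-1-2|I|$. Taking $\alpha$ slightly below $1/2$ then shows that $\theta<(f-1)/2$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:Kst}}]
Let $S$ and $T$ be the classes of $F$, of sizes $s$ and $t$. An independent set $I$ of $F$ is a subset of $T$ or a proper subset of $S$. In the first case $F-I$ contains an edge, and in the second it contains $K_{1,t}$. For a graph $H$ with $a\le3\sqrt m$ vertices, put
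\[
Y(H):=\sum_{u\in V(H)}\binom{d_H(u)}{t}\ \ge\ \sum_{u\in V(H)}\max\{d_H(u)-t+1,\,0\}.
\]
Since $a=O(m/a)$, Lemma~\ref{lem:count}(i) shows that, when $a\ge s$,
\begin{equation}\label{eq:twoterms}
N(F,J(H,m))=\Theta\Bigl(\dens(H)\,m^ta^j+Y(H)\,(m/a)^{s-1}\Bigr).
\end{equation}
The first term comes from $I=T$. The second comes from the set $I$ obtained from $S$ by removing one end of the extra edge, and it is a valid lower bound for every $a$.

\medskip
(i) We have $0<\alpha_*<1/2$, and $\alpha_*$ solves the equation
\begin{equation}\label{eq:alpha}
t+j\alpha=(s-1)(1-\alpha)+\max\{0,\,2\alpha-1/2\}.
\end{equation}

For the construction, let $a=2t\lceil m^{\alpha_*}\rceil$ and $y=\lceil2ta^2/\sqrt m\rceil$, so that $y=o(a)$. Let $H$ consist of $a/t$ disjoint copies of $K_t$, together with a matching of $y$ edges, each joining two different copies. Then $\dens(H)=(t-1)/2+y/a\le t/2$ and $Y(H)=2y$. Lemma~\ref{lem:constr} gives an $m$-edge graph $G\subseteq J(H,m)$ with
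\[
\rho(G)\ge\sqrt m+\frac{t-1}2+\frac ya-\frac{(t/2+1)a}{\sqrt m}>\sqrt m+\frac{t-1}2\ge g_t(m).
\]
By~\eqref{eq:twoterms} and~\eqref{eq:alpha}, it has $O(m^{t+j\alpha_*})$ copies of $F$.

For the lower bound, apply Proposition~\ref{prop} with $\varepsilon=1/2$ to a sequence with $\rho(G)>g_t(m)$, and put $a=|H|$. If $a\ge m^{\alpha_*}$, the first term of~\eqref{eq:twoterms} is large enough. So assume that $a<m^{\alpha_*}$. We are then in case (A) or (B). Since $2z_uz_v\le z_u^2+z_v^2$,
\[
\bz^\top A(H)\bz\le\sum_{u}d_H(u)z_u^2\le t-1+\frac{2Y(H)}{a}.
\]
Thus~\eqref{eq:star} gives
\begin{equation}\label{eq:Y}
\lambda^2-(t-1)\lambda\le m'-e(H)+\frac{2\lambda Y(H)}{a}.
\end{equation}

In case (A), $m'=m$ and $\lambda>g_t(m)$, so the left-hand side exceeds $m-\binom t2$. As $H$ is fixed and $\dens(H)\ge(1-o(1))c$, we have $\dens(H)\ge(t-1)/2$. Hence $a\ge t$ and $e(H)\ge\binom t2$, and~\eqref{eq:Y} forces $Y(H)\ge1$.

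In case (B), $\lambda\ge\sqrt{m'}+(t-1)/2-O(m^{-1/2})$, so the left-hand side of~\eqref{eq:Y} is at least $m'-O(1)$. Since $e(H)=\Omega(a)$ and $a\to\infty$, we get $Y(H)=\Omega(a^2/\sqrt m)$. In particular $Y(H)\ge1$.

In both cases, therefore,
\[
N(F,G)=\Omega\Bigl(\max\{1,\,a^2/\sqrt m\}\,(m/a)^{s-1}\Bigr).
\]
This expression decreases in $a$, because $s-1>2$. By~\eqref{eq:alpha}, its value at $a=m^{\alpha_*}$ is $m^{t+j\alpha_*}$. This proves (i).

\medskip
(ii) Put
\[
\Phi_1(a):=c\,m^ta^j,\qquad \Phi_2(a):=a\,c^t(m/a)^{s-1},\qquad a_0:=(c^{t-1}m^j)^{1/L}.
\]
The function $\Phi_1$ increases, $\Phi_2$ decreases, and both take the value $c^{1+j(t-1)/L}m^{t+j^2/L}$ at $a_0$. Note that $a_0\to\infty$.

For the lower bound, use Theorem~\ref{thm:join} to find $H$ whose average degree is at least both $c$ and $t-1+\varepsilon$. Put $a=|H|$. Then $Y(H)\ge\varepsilon a$, and convexity gives $Y(H)=\Omega(ac^t)$ when $c\ge2t$. So $Y(H)=\Omega(ac^t)$ in all cases. By~\eqref{eq:twoterms}, we have $N(F,G)=\Omega(\Phi_2(a))$ if $a\le a_0$, and $N(F,G)=\Omega(\Phi_1(a))$ if $a\ge a_0$. Both bounds are $\Omega(\Phi_1(a_0))$.

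For the upper bound, observe that $a_0/c=(\sqrt m/c)^{2j/L}$ and $a_0/\sqrt m=(c/\sqrt m)^{(t-1)/L}$. So, if $\delta$ is small, there is a $2\lceil4c\rceil$-regular graph $H$ on $\lceil a_0\rceil\le\sqrt m/4$ vertices. Since $c\ge1/2$, Lemma~\ref{lem:constr} gives an $m$-edge graph $G\subseteq J(H,m)$ with $\rho(G)\ge\sqrt m+c$. By~\eqref{eq:twoterms}, it has $O(\Phi_1(a_0)+\Phi_2(a_0))$ copies of $F$. This completes the proof.
\end{proof}

\end{document}
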